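# Triangulation complexity of Seifert fibered spaces with boundary: a short proof using signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson determined the triangulation complexity of Seifert fibered spaces with boundary, up to a multiplicative constant that was not explicit. We give a short proof, with constant 406. It uses the classical $\rho$-invariant, a count of handles, and a count of lattice points in a rectangle.

## 1. Introduction

A *triangulation* of a compact 3-manifold $M$ presents it as a collection of tetrahedra with some faces glued in pairs. Let $\Delta(M)$ be the least number of tetrahedra needed.

For a rational number $\theta$ with fractional part $[0;a_1,\dots,a_s]$, put $\|\theta\|=a_1+\dots+a_s$. This is $0$ for integers. We have $\|-\theta\|=\|\theta\|$, because $[0;a_1,a_2,\dots]+[0;1,a_1-1,a_2,\dots]=1$ when $a_1\ge2$.

Seifert data $[\Sigma,(p_1,q_1),\dots,(p_n,q_n)]$ have their usual meaning. The surface $\Sigma$ is compact and connected, with non-empty boundary, and $\Sigma_0$ is $\Sigma$ with $n$ open discs removed. Take a circle bundle over $\Sigma_0$, with a section, that has a torus over each new boundary circle. On the $i$th torus let $\mu_i$ be the section curve and $\lambda$ the fibre. Then $M$ is obtained by attaching solid tori $V_i$ with meridians $p_i\mu_i+q_i\lambda$. Changing the section changes the $q_i$ by arbitrary multiples of the $p_i$, so we take $0<q_i<p_i$. Neither $\Sigma$ nor $M$ is assumed orientable.

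**Theorem 1.** *Let $M$ be a Seifert fibered space with non-empty boundary, other than the solid torus, with data as above. Put*
$$C=|\chi(\Sigma)|+\sum_{i=1}^n\|q_i/p_i\|+1 .$$
*Then $C/406\le\Delta(M)\le 24\,C$.*

**Previous work.** With an unspecified constant, this is the main theorem of Jackson [J], whose proof is the only one I know. She first makes the singular fibres of multiplicity at least three simplicial in the 79th barycentric subdivision of any triangulation. This uses normal surfaces, generalised parallelity bundles, Lackenby's theorem on core curves [La], and work of Lackenby and Schleimer [LS]. She then drills out these fibres and applies the lower bounds of Lackenby and Purcell [LP1, LP2]. Those rest on a theorem of Masur, Mosher and Schleimer on train tracks [MMS], whose constant is not explicit.

For lens spaces, [LP2] proves that $\Delta(L(p,q))$ is comparable to $\|q/p\|$. Exact values are known for special families, such as $L(2n,1)$ [JRT] and $L(3n,1)$ [HS].

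**What is new.** The proof below uses none of these results, and fibres of multiplicity two need no separate treatment. Its constant is explicit, which answers a question in [J, §6]. The lower bound has three steps.

1. A triangulation with $t$ tetrahedra gives $|\rho|\le 6t$ (§3).
2. The spread of $\rho$ over all characters of $L(p,q)$ bounds the whole sum $\|q/p\|$ (§4).
3. A finite cover of $M$ has a Dehn filling in which these lens spaces appear as connected summands, in identical pairs (§5).

Apart from elementary facts, we quote only Grushko's theorem and the classical properties of $\rho$ listed in §2. We neither need nor reprove Jackson's theorem on simplicial fibres.

**Credit for ideas.** Cha [Ch] introduced the use of $\rho$-invariants and efficient bordisms to bound complexity, and applied the $L^2$ invariant to $L(n,1)$. Proposition 2 is a relative version, for characters, of bounds of Cha, Lim [Li] and Lim–Weinberger [LW]; we prove it directly. The reciprocity method for sawtooth sums in §4 is classical [HL, O]. The filling in §5 is Heil's [H]. The upper bound uses layered solid tori [JR], essentially as in [J].

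## 2. The $\rho$-invariant

A *character* of a space is a homomorphism from its first homology group to $U(1)$, with finite image. To a closed oriented 3-manifold $Y$ with a character $\alpha$, Atiyah, Patodi and Singer assign a real invariant $\rho(Y,\alpha)$. Up to sign it is the Casson–Gordon invariant, which has a purely topological definition [CG]. We use the following facts [APS, Theorem 2.4 and Proposition 2.12]; see also [T, §2].

**(R1)** The invariant is additive under disjoint union, vanishes for the trivial character, and satisfies $\rho(-Y,\alpha)=-\rho(Y,\alpha)$ and $\rho(Y,\bar\alpha)=\rho(Y,\alpha)$.

**(R2)** If $\alpha$ is a character of a compact oriented 4-manifold $W$, then $\rho(\partial W,\alpha)=\operatorname{sign}W-\operatorname{sign}_\alpha W$. Here $\operatorname{sign}_\alpha W$ is the signature of the intersection form on the twisted homology $H_2(W;\mathbb C_\alpha)$.

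**(R3)** The characters $\alpha_0,\dots,\alpha_{p-1}$ of $L(p,q)$ can be numbered so that
$$\rho(L(p,q),\alpha_k)=\pm\frac2p\sum_{l=1}^{p-1}\cot\frac{\pi l}{p}\,\cot\frac{\pi lq}{p}\,\sin^2\frac{\pi klq}{p},$$
where the sign depends only on the orientation.

Suppose that a cobordism $W$ from $N$ to $N'$ is built from $N\times[0,1]$ by attaching handles, of which $h$ have index 2. Both intersection forms of $W$ have the classes coming from $N$ in their radicals. Also $H_2(W,N)$ has dimension at most $h$, with either system of coefficients. So both signatures are at most $h$ in absolute value, and (R2) gives
$$|\rho(N,\alpha)-\rho(N',\alpha)|\le 2h\qquad\text{for every character $\alpha$ of $W$.}\tag{1}$$

## 3. A triangulation bounds $\rho$

**Proposition 2.** *Let $Y$ be a closed connected oriented 3-manifold. Let $X\subseteq Y$ be a compact 3-dimensional submanifold, triangulated with $t$ tetrahedra. If a character $\alpha$ of $Y$ is trivial on every loop in $Y\setminus X$, then $|\rho(Y,\alpha)|\le 6t$.*

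*Proof.* Thicken the cells dual to the tetrahedra, interior triangles and interior edges of $X$ into 0-, 1- and 2-handles. Write an $i$-handle as $D^i\times D^{3-i}$, core times cocore, with the product structures matching wherever a 2-handle passes over a 1-handle. There are at most $2t$ 1-handles, and the 2-handles pass over each of them at most three times in total.

Let $Z$ be the closure of the complement of these handles in $Y$. It consists of $Y\setminus X$, a collar of $\partial X$, and a ball around each interior vertex. So $\alpha$ is trivial on $Z$.

Let $\widetilde Y\to Y$ be the cover corresponding to the kernel of $\alpha$, and let $d$ be its degree. Put
$$N=(d\text{ copies of }Y)\ \sqcup\ (-\widetilde Y),$$
with projection $g\colon N\to Y$. Since $\alpha$ becomes trivial on $\widetilde Y$, we have $\rho(N,g^*\alpha)=d\,\rho(Y,\alpha)$. Over each handle, $g$ has $d$ positively and $d$ negatively oriented sheets. We cancel these by a cobordism, using the following move.

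> Suppose that the part of the current 3-manifold lying over an $i$-handle is $F\times D^{3-i}$, where $F$ is a closed oriented $i$-manifold, and that it maps to the handle by $\varphi\times\mathrm{id}$. Choose a compact oriented $B$ with $\partial B=F$, and extend $\varphi\colon F\to D^i$ over $B$. Attach $B\times D^{3-i}$ to the top of the cobordism along $F\times D^{3-i}$, and map it to $Y$ by $\varphi\times\mathrm{id}$. In the 3-manifold, this replaces $F\times D^{3-i}$ by $B\times\partial D^{3-i}$.

Start with $N\times[0,1]$, and treat the handles in order of index.

*0-handles.* Here $F$ consists of $d$ positive and $d$ negative points. Let $B$ be $d$ arcs, each joining two points of opposite sign.

*1-handles.* Over a 1-handle $e$, the manifold $F_e$ consists of the $2d$ lifts of the core, joined at each end by a copy of the arcs just chosen. It is a union of $c_e$ circles. Each circle contains at least two lifts, so $c_e\le d$. Let $B_e$ be $c_e$ discs. This adds $c_e$ handles of index 2 to the cobordism.

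*2-handles.* Let a 2-handle pass over the 1-handles $e_1,\dots,e_k$, listed with repetition. It also passes $k$ times over 0-handles. The closed oriented surface $F$ consists of:

- the $2d$ lifts of the core disc;
- $d$ bands for each passage over a 0-handle, coming from the arcs chosen there;
- a copy of the discs $B_{e_j}$ for each $j$, capping off the boundary circles $F_{e_j}$.

Thus $\chi(F)=2d-\sum_j(d-c_{e_j})$. Each component contains at least two lifts, so there are at most $d$ components. Their total genus is therefore at most
$$d-\tfrac12\chi(F)=\tfrac12\sum_{j=1}^k(d-c_{e_j}).$$
Let $B$ be a union of handlebodies. This adds one handle of index 2 for each unit of genus, and some handles of index 3.

Let $N'$ be the final 3-manifold. Everything lying over the interior of the union of the handles has been removed, so $N'$ maps into $Z$. Its character is therefore trivial, and its $\rho$-invariant is $0$. The number of index 2 handles in the cobordism is at most
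$$\sum_e\Big(c_e+\tfrac32(d-c_e)\Big)\le 2t\cdot\tfrac32d=3dt .$$
By (1), $d\,|\rho(Y,\alpha)|\le 6dt$. ∎

## 4. The spread of $\rho$ bounds the continued fraction

For a lens space $L$, put
$$R(L)=\max_\alpha\rho(L,\alpha)-\min_\alpha\rho(L,\alpha).$$
This does not depend on the orientation of $L$.

**Proposition 3.** *For coprime $0<q<p$, we have $\|q/p\|\le 10\,R(L(p,q))+22$.*

*Proof.* Let $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\mathbb Z$, and $((x))=0$ for $x\in\mathbb Z$. For a rational number $\theta$ with reduced denominator $p$, put
$$S_\theta(k)=\sum_{j=1}^k((j\theta))\quad(0\le k<p),\qquad \Omega(\theta)=\max S_\theta-\min S_\theta .$$
Like $\|\theta\|$, the function $\Omega(\theta)$ is even, has period 1, and vanishes on integers.

**Step 1: from $\rho$ to $\Omega$.** We use the identities
$$\cot x\,\big(\sin^2kx-\sin^2(k-1)x\big)=\tfrac12\big(\sin 2kx+\sin2(k-1)x\big),$$
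$$\sum_{l=1}^{p-1}\cot\frac{\pi l}p\,\sin\frac{2\pi la}p=-2p\,((a/p))\qquad(a\in\mathbb Z).$$
The second is Eisenstein's finite Fourier expansion of the sawtooth function. Write $\rho_k$ for the value in (R3), and take $x=\pi lq/p$. For one of the two orientations we get
$$\rho_k-\rho_{k-1}=2\,((kq/p))+2\,((\,(k-1)q/p\,)).$$
Since $\rho_0=0$, it follows that $\rho_k=4S_{q/p}(k)-2((kq/p))$. Hence
$$R(L(p,q))\ge4\,\Omega(q/p)-2.\tag2$$

**Step 2: reciprocity.** We claim that
$$\Omega(\theta)\ge\Omega(1/\theta)+\tfrac18(1/\theta-2)\qquad\text{for rational }0<\theta\le\tfrac12 .\tag3$$
In this step write $\theta=q/p$ in lowest terms. For $0\le k<p$, write $k\theta=l+u$, with $l$ an integer and $0\le u<1$. Then $0\le l<q$. The line $y=\theta x$ contains no lattice point of $[1,k]\times[1,l]$. Counting the lattice points on its two sides gives
$$\sum_{j=1}^k\lfloor j\theta\rfloor+\sum_{j=1}^l\lfloor j/\theta\rfloor=kl .$$
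Therefore
$$S_\theta(k)+S_{1/\theta}(l)=\frac{\theta k(k+1)}2+\frac{l(l+1)}{2\theta}-\frac{k+l}2-kl=\frac{u(u+\theta-1)}{2\theta}.$$

For any given $l\in\{0,\dots,q-1\}$, we can choose $k$ so that $u$ lies in any prescribed interval $[c,c+\theta)\subseteq[0,1)$. If $u\in[1-\theta,1)$, the right side is non-negative. If $u\in[\frac12-\theta,\frac12)$, it is at most $(2\theta-1)/(8\theta)$, its value at both endpoints. Thus
$$\max S_\theta\ge-\min S_{1/\theta},\qquad \min S_\theta\le-\max S_{1/\theta}-\tfrac18(1/\theta-2).$$
Subtracting proves (3).

**Step 3: iteration.** Put $x_0=q/p$. While $x_j$ is not an integer, put $x_{j+1}=1/\operatorname{dist}(x_j,\mathbb Z)\ge2$. The denominators decrease, so this stops at an integer $x_s$. Put $y_j=x_j-2\ge0$ for $1\le j\le s$. The identity $\|1/x\|=\lfloor x\rfloor+\|x\|$ for $x>1$, and inequality (3), give
$$\|q/p\|=\sum_{j=1}^s\lfloor x_j\rfloor,\qquad 8\,\Omega(q/p)\ge\sum_{j=1}^s y_j .$$

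For $1\le j<s$ we have $\lfloor x_j\rfloor\le4y_j+y_{j+1}$. Indeed, if $x_j\ge\frac52$ then $\lfloor x_j\rfloor\le4y_j$. Otherwise $x_{j+1}=1/y_j$, and
$$4y_j+y_{j+1}=4y_j+1/y_j-2\ge2=\lfloor x_j\rfloor .$$
Finally $\lfloor x_s\rfloor=y_s+2$. Summing and using (2),
$$\|q/p\|\le5\sum_{j=1}^s y_j+2\le40\,\Omega(q/p)+2\le10\,R(L(p,q))+22.\qquad∎$$

Taking $X=Y$ in Proposition 2 now gives an explicit form of the Lackenby–Purcell lower bound for lens spaces:
$$\|q/p\|\le120\,\Delta(L(p,q))+22 .$$

## 5. The lower bound

Let $M$ be triangulated with $t$ tetrahedra. Since $M$ is not a solid torus, either $\Sigma$ is not a disc or $n\ge2$.

The dual graph has $t$ vertices and at most $2t$ edges, so $\pi_1M$ is generated by $t+1$ elements. Killing the fibre maps $\pi_1M$ onto the free product of $\mathbb Z/p_1,\dots,\mathbb Z/p_n$ and a free group of rank $1-\chi(\Sigma)$. By Grushko's theorem, rank is additive under free products. Hence
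$$n-\chi(\Sigma)\le t.\tag4$$
As $\chi(\Sigma)\le1\le t$, this gives $|\chi(\Sigma)|+1\le2t$. It remains to prove
$$\sum_{i=1}^n\|q_i/p_i\|\le404\,t.\tag5$$

**Orienting.** Pull $M$ back along a finite cover of $\Sigma$. Each singular fibre lifts to fibres of type $\pm q_i/p_i$ modulo 1, one for each sheet. So both sides of (5) are multiplied by the degree. Moreover, a finite cover of $\Sigma$ is a disc only if $\Sigma$ is. We may therefore assume that $\Sigma$ and the fibres are oriented, so that the bundle over $\Sigma_0$ is $\Sigma_0\times S^1$.

**Duplicating the singular fibres.** Define a connected cover $M'\to M$ of degree $m\ge2$, and a set $I$ of indices, as follows.

- If $\Sigma$ is not a disc, pull $M$ back along a connected double cover of $\Sigma$. Put $m=2$ and $I=\{1,\dots,n\}$.
- If $\Sigma$ is a disc, renumber so that $\|q_1/p_1\|$ is smallest. Put $m=p_1$ and $I=\{2,\dots,n\}$. Use the homomorphism from $H_1(M)=\langle\lambda,\mu_i\mid p_i\mu_i+q_i\lambda\rangle$ to $\mathbb Z/m$ that sends $\mu_1$ to $1$ and the other generators to $0$. The core of $V_1$ is then covered by a regular fibre.

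In both cases the singular fibres of $M'$ are the cores of identically oriented copies $V_{i1},\dots,V_{im}$ of $V_i$, for $i\in I$. Also
$$|I|\le t,\qquad\sum_{i=1}^n\|q_i/p_i\|\le2\sum_{i\in I}\|q_i/p_i\|.\tag6$$
The first inequality follows from (4). The second uses $n\ge2$ in the disc case.

**Filling.** Let $Y$ be obtained from $M'$ by Dehn filling every boundary torus along the fibre. Let $L_i$ be $V_i$ filled along the fibre. Up to orientation $L_i$ is $L(p_i,q_i)$, and $\mu_i$ generates its first homology.

Cut the base of $M'$ along disjoint arcs into discs, each containing at most one cone point. The annuli over these arcs are capped off to spheres in $Y$ by meridian discs of the filling tori. Cutting $Y$ along the spheres and capping with balls gives $m$ copies of $L_i$ for each $i\in I$, and possibly some 3-spheres. The corresponding cobordism has only handles of index 3, so every character $\alpha$ of $Y$ extends over it. By (1),
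$$\rho(Y,\alpha)=\sum_{i\in I}\sum_{j=1}^m\rho(L_i,\alpha_{ij}),\tag7$$
where $\alpha_{ij}$ is the character induced on the $j$th copy of $L_i$.

**Choosing a character.** Take any characters $\beta_i$ of $L_i$, for $i\in I$, and put $r=\lfloor m/2\rfloor$. Let $\Sigma_0'\times S^1\subset M'$ be the preimage of $\Sigma_0\times S^1$. Let $\mu_{ij}$ be the lift of $\mu_i$ to $\partial V_{ij}$; it is a boundary curve of $\Sigma_0'$. Prescribe
$$\alpha(\mu_{ij})=\beta_i(\mu_i)^{(-1)^j}\qquad(i\in I,\ 1\le j\le2r),$$
and prescribe the value $1$ on all other boundary curves of $\Sigma_0'$.

These values have product $1$, so they extend to a character of the connected oriented surface $\Sigma_0'$. Set $\alpha(\lambda)=1$. Then $\alpha$ kills the meridian of every solid torus attached to $\Sigma_0'\times S^1$, so it is a character of $Y$. It is trivial on $\partial M'$, and hence on the solid tori $Y\setminus M'$.

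By (7) and (R1), $\rho(Y,\alpha)=2r\sum_{i\in I}\rho(L_i,\beta_i)$. Apply Proposition 2 to $X=M'$, which has a triangulation with $mt$ tetrahedra. Since $m\le3r$, we get
$$\Big|\sum_{i\in I}\rho(L_i,\beta_i)\Big|\le\frac{6mt}{2r}\le9t .$$
Choose all the $\beta_i$ to maximise $\rho$, then all to minimise it, and subtract. This gives $\sum_{i\in I}R(L_i)\le18t$. By (6) and Proposition 3,
$$\sum_{i=1}^n\|q_i/p_i\|\le2\,(10\cdot18t+22t)=404\,t.$$
This proves (5), and so $C\le406\,\Delta(M)$. ∎

The argument uses only the cells dual to the triangulation, so it applies equally to ideal triangulations.

## 6. The upper bound

The surface $\Sigma_0$ is not a disc, so it has a triangulation with one vertex on each of its $b$ boundary circles and no other vertices. By Euler's formula and $b\le2-\chi(\Sigma_0)$, the number of triangles is
$$b-2\chi(\Sigma_0)\le2-3\chi(\Sigma_0)\le2+3n+3|\chi(\Sigma)| .$$

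Cut the circle bundle along its section. This leaves a prism over each triangle and a square over each edge. Choose a diagonal in each square, cone each prism from an interior point into 8 tetrahedra, and reglue. The $i$th torus to be filled now has a one-vertex triangulation. We choose its diagonal so that its edges are $\mu_i$, $\lambda$ and $\mu_i+\lambda$.

Suppose that a boundary torus has edges $v$, $w$, $v+w$, and that the desired meridian is $av+cw$, with $a>c>0$ coprime. Attach a tetrahedron along the two boundary triangles so as to flip the edge $w$. The new edges are $v$, $w'$, $v+w'$, where $w'=v+w$, and the meridian is $(a-c)v+cw'$. The case $c>a$ is symmetric. So each step of the subtractive Euclidean algorithm costs one tetrahedron. Starting from $(p_i,q_i)$, we reach $(1,1)$ after $\|q_i/p_i\|-1$ steps. The meridian is then an edge.

Now glue in a three-tetrahedron solid torus that has a one-vertex boundary with the meridian as an edge. To build it, take the one-tetrahedron solid torus [JR], whose boundary edges meet the meridian $1,2,3$ times. Two flips change these numbers to $1,1,2$ and then to $0,1,1$.

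Since each $\|q_i/p_i\|\ge2$, we obtain
$$\Delta(M)\le8\big(2+3n+3|\chi(\Sigma)|\big)+\sum_{i=1}^n\big(\|q_i/p_i\|+2\big)\le16+24|\chi(\Sigma)|+14\sum_{i=1}^n\|q_i/p_i\|\le24\,C .$$
This completes the proof of Theorem 1. ∎

## References

[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, *Spectral asymmetry and Riemannian geometry II*, Math. Proc. Cambridge Philos. Soc. 78 (1975), 405–432.

[CG] A. J. Casson and C. McA. Gordon, *Cobordism of classical knots*, in: À la recherche de la topologie perdue, Progr. Math. 62, Birkhäuser, 1986.

[Ch] J. C. Cha, *A topological approach to Cheeger–Gromov universal bounds for von Neumann ρ-invariants*, Comm. Pure Appl. Math. 69 (2016); arXiv:1405.1805.

[H] W. Heil, *Elementary surgery on Seifert fiber spaces*, Yokohama Math. J. 22 (1974).

[HL] G. H. Hardy and J. E. Littlewood, *Some problems of Diophantine approximation: the lattice-points of a right-angled triangle*, Proc. London Math. Soc. (2) 20 (1922).

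[HS] W. Hobkirk and J. Spreer, *The complexity of L(3n,1)*, arXiv:2611.41185.

[J] A. Jackson, *Minimal triangulation size of Seifert fibered spaces with boundary*, arXiv:2301.02085.

[JR] W. Jaco and J. H. Rubinstein, *Layered-triangulations of 3-manifolds*, arXiv:math/0603601.

[JRT] W. Jaco, J. H. Rubinstein and S. Tillmann, *Minimal triangulations for an infinite family of lens spaces*, J. Topol. 2 (2009), 157–180.

[La] M. Lackenby, *Core curves of triangulated solid tori*, Trans. Amer. Math. Soc. 366 (2014).

[Li] G. Lim, *Enhanced bounds for rho-invariants for both general and spherical 3-manifolds*, arXiv:2103.12889.

[LP1] M. Lackenby and J. S. Purcell, *The triangulation complexity of fibred 3-manifolds*, Geom. Topol. 28 (2024); arXiv:1910.10914.

[LP2] M. Lackenby and J. S. Purcell, *The triangulation complexity of elliptic and sol 3-manifolds*, Math. Ann. 390 (2024).

[LS] M. Lackenby and S. Schleimer, *Recognising elliptic manifolds*, arXiv:2205.08802.

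[LW] G. Lim and S. Weinberger, *Bounds on Cheeger–Gromov invariants and simplicial complexity of triangulated manifolds*, arXiv:2301.08870.

[MMS] H. Masur, L. Mosher and S. Schleimer, *On train-track splitting sequences*, Duke Math. J. 161 (2012).

[O] A. Ostrowski, *Bemerkungen zur Theorie der Diophantischen Approximationen*, Abh. Math. Sem. Univ. Hamburg 1 (1922).

[T] E. Toffoli, *The Atiyah–Patodi–Singer rho invariant and signatures of links*, arXiv:2011.00525.
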